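\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ini}{\operatorname{in}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\BB}{{\mathcal B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Universal Gr\"obner bases for maximal minors without a multigrading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conca, De Negri and Gorla proved that the ideal of maximal minors of a row-graded or column-graded matrix of linear forms has only radical initial ideals with a linear resolution. We extend this to all matrices $\sum x_kA_k$ with $\rank A_k\leq 1$, give an explicit universal Gr\"obner basis, and prove that the initial ideals even have linear quotients. For non-square matrices with linearly independent entries the rank condition is also necessary. Without it, there may be no term order admitting a Gr\"obner basis in the degree of the minors. This answers a question of the same authors.
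\end{abstract}

\maketitle

\section*{Introduction}

A universal Gr\"obner basis of an ideal is a finite subset that serves as a Gr\"obner basis for all term orders at once. By work of Bernstein, Sturmfels and Zelevinsky \cite{BZ,SZ}, the maximal minors of an $m\times n$ matrix of variables $X$ have this property, and by Boocher \cite{B} the resulting initial ideals have linear resolutions. Conca, De Negri and Gorla \cite{CDG1} extended both facts to column-graded matrices $L$ of linear forms. For row-graded matrices they proved that the initial ideals of $I_m(L)$ are radical and have linear resolutions, first when $I_m(L)$ has the expected codimension \cite{CDG1} and later in general \cite{CDG2}. As far as we know, these are the most general results of their kind. Their proofs depend on the multigrading.

In this paper we weaken the hypothesis and strengthen the conclusion. Write $L=\sum x_kA_k$ with scalar matrices $A_k$. If $L$ is row-graded or column-graded, then each $A_k$ is supported on one row or one column. We assume only that $\rank A_k\leq 1$. Our main result, Theorem~\ref{main}, gives a universal Gr\"obner basis of $I_m(L)$ made of explicit determinants of degree $m$. It also shows that every initial ideal is squarefree and has linear quotients, and it computes the projective dimension. No assumption on the codimension is made. When $I_m(L)=0$, the statements about initial ideals hold for the largest non-vanishing minors (Corollary~\ref{rankr}).

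The Gr\"obner basis is found in Section~\ref{ugb}, by a short reduction to the column-graded theorem of \cite{CDG1}. Linear quotients require a different argument, given in Section~\ref{lq} for an arbitrary pair of matroids and applied in Section~\ref{res}. This property appears to be new even for $I_m(X)$. There it was known for diagonal orders (see \cite{HS}) and for block diagonal orders with $m=3$ \cite{M,CM}. For all orders it follows from the results of \cite{AFL} on polarizations when $m=3$ or $n=m+1$, while \cite{FGM} gives the weaker property of constructibility for all sizes.

In Section~\ref{indep} we consider matrices with linearly independent entries and $2\leq m<n$. For these we prove that the rank condition is equivalent to the existence of a universal Gr\"obner basis of degree $m$, and also to the radicality of all initial ideals. It is asked in \cite[Remark 1.3]{CDG1} whether such a matrix always has at least one Gr\"obner basis of degree $m$ in the given coordinates. We show that the answer is negative for every $m\geq 2$.

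Several of our tools come from elsewhere. The link between rank one coefficients and matroid intersection is classical, see Lov\'asz \cite{L}. The auxiliary matrix of Section~\ref{ugb}, once homogenized, is of the kind underlying the Schubert variety of a pair of linear spaces of Berget and Fink \cite{BF}. Generalizing Ardila and Boocher \cite{AB}, they found a determinantal universal Gr\"obner basis for the prime ideal of that variety, and described its initial ideals by two matroids. In Section~\ref{lq} we use Frank's weight splitting theorem \cite{F}, the parametrization of the Bergman fan by bases (see \cite{AK}), and an exchange step modelled on Howard's policy iteration \cite{H}.

\section{Matrices with rank one coefficients}\label{ugb}

Let $K$ be a field, $E=\{1,\dots,N\}$ and $S=K[x_1,\dots,x_N]$. For $B\subseteq E$ put $x^B=\prod_{k\in B}x_k$. Let $1\leq m\leq n$. We say that the $m\times n$ matrix $L=\sum_k x_kA_k$ has \emph{rank one coefficients} if $\rank A_k\leq 1$ for all $k$.

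In studying $I_m(L)$ we may discard the variables that do not occur, perform invertible column operations over $K$, and delete zero columns. Hence, if $I_m(L)\neq 0$, we lose nothing by assuming that
\begin{equation}\label{normal}
L=\sum_{k\in E}x_k\,a_kb_k^{t},\qquad 0\neq a_k\in K^m,\quad 0\neq b_k\in K^n,
\end{equation}
and that the columns of $L$ are linearly independent over $K$. The last condition means that the $b_k$ span $K^n$. Let $M$ and $M'$ be the matroids on $E$ represented by the $a_k$ and by the $b_k$. They have no loops, and their ranks are $m$ and $n$.

For $C\subseteq E$ with $|C|=n-m$, let $\Delta_C$ be the determinant of the $n\times n$ matrix obtained by appending to $L$ the rows $b_k^t$ with $k\in C$. It is a $K$-linear combination of maximal minors of $L$. Expanding multilinearly in the rows of $L$ gives
\begin{equation}\label{CB}
\Delta_C=\sum_{B\subseteq E\setminus C,\ |B|=m}\pm\det(a_k:k\in B)\,\det(b_k:k\in B\cup C)\,x^B .
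\end{equation}

Recall that a monomial ideal has \emph{linear quotients} if its minimal generators can be listed as $g_1,\dots,g_s$ so that each $(g_1,\dots,g_{i-1}):g_i$ is generated by variables. Here is our main result.

\begin{theorem}\label{main}
Let $L$ be as in \eqref{normal}, with $K$-linearly independent columns and $I_m(L)\neq 0$. Then:
\begin{itemize}
\item[(a)] The non-zero $\Delta_C$ form a universal Gr\"obner basis of $I_m(L)$.
\item[(b)] Every initial ideal of $I_m(L)$ is generated by squarefree monomials of degree $m$ and has linear quotients. It depends only on $M$, $M'$ and the term order.
\item[(c)] $I_m(L)$ is radical, has a linear resolution, and has the same graded Betti numbers as each of its initial ideals.
\item[(d)] $I_m(L)$ and its initial ideals have projective dimension $n-m$.
\end{itemize}
\end{theorem}

\begin{remark}
The matrix $L$ is column-graded when each $b_k$ is a unit vector. In that case the non-zero $\Delta_C$ are, up to sign, the non-zero maximal minors, so Theorem~\ref{main} contains \cite[Thm.~3.2]{CDG1}. The matrix is row-graded when each $a_k$ is a unit vector, so the theorem also contains \cite[Thm.~4.1]{CDG1} and parts (1), (2) of \cite[Main Theorem]{CDG2}.

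Further examples are the submatrices of the Laplacian $\sum_{ij}x_{ij}(e_i-e_j)(e_i-e_j)^t$ of a graph with variable edge weights. Another is the Hankel matrix $(z_{i+j})$, with $0\leq i<m$ and $0\leq j<n$, in the coordinates given by $z_s=\sum_k\tau_k^sx_k$ for distinct $\tau_1,\dots,\tau_{m+n-1}\in K$. For $m\geq 2$ no row or column operations or changes of coordinates make it row-graded or column-graded. Indeed, each row and each column will still consist of independent linear forms, so such a grading would require $mn>m+n-1$ variables.
\end{remark}

In this section we prove (a). We use the following result, see \cite[Thm.~3.2(a)]{CDG1} or \cite[Main Theorem]{CDG2}.

\begin{theorem}[Conca, De Negri, Gorla]\label{CDG}
Let $H$ be a $p\times q$ matrix, $p\leq q$, over a standard $\ZZ^q$-graded polynomial ring. If the non-zero entries of the $j$-th column have degree $e_j$ for every $j$, then the non-zero maximal minors of $H$ are a universal Gr\"obner basis of $I_p(H)$.
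\end{theorem}

\begin{lemma}\label{dehom}
Let $H$ be a $p\times q$ matrix over $S$, $p\leq q$, with entries of degree at most $1$. If no variable occurs in two columns, then the non-zero maximal minors of $H$ are a universal Gr\"obner basis of $I_p(H)$.
\end{lemma}

\begin{proof}
Give degree $e_j\in\ZZ^q$ to the variables of the $j$-th column and to a new variable $y_j$, and degree $e_1$ to the variables not occurring in $H$. Homogenizing the $j$-th column with $y_j$ produces a matrix $H'$ to which Theorem~\ref{CDG} applies. Given a term order $\prec$ on $S$, order the monomials of $S[y]$ by comparing their $x$-parts with $\prec$, and breaking ties by any term order in $y$. The monomials of a $\ZZ^q$-homogeneous $F\in S[y]$ have distinct $x$-parts. Hence $\ini(F)|_{y=1}=\ini_\prec(F|_{y=1})$.

Any non-zero $f\in I_p(H)$ equals $F|_{y=1}$ for some homogeneous $F\in I_p(H')$. The initial monomial of some maximal minor of $H'$ divides $\ini(F)$. Setting $y=1$, the initial monomial of the corresponding minor of $H$ divides $\ini_\prec(f)$.
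\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $P$ be the $m\times N$ matrix with columns $a_k$ and $Q$ the $N\times n$ matrix with rows $b_k^t$, so that $L=P\diag(x)Q$. Since $Q$ has rank $n$, it extends to an invertible $N\times N$ scalar matrix $R=(Q\,|\,Q')$. Let $G$ consist of the last $N-n$ rows of $R^{-1}$, and set
$$H=\begin{pmatrix}P\diag(x)\\ G\end{pmatrix},\qquad\text{so that}\qquad HR=\begin{pmatrix}L&*\\0&1_{N-n}\end{pmatrix}.$$
Thus the maximal minors of $H$ generate $I_m(L)$. The variable $x_k$ occurs only in the $k$-th column of $H$, so by Lemma~\ref{dehom} the non-zero ones are a universal Gr\"obner basis.

Up to sign, the minor omitting the columns in $C$ is the determinant of the square matrix obtained by appending to $H$ the unit rows $e_k^t$, $k\in C$. Multiplying this matrix by $R$ gives $HR$ with the rows $(b_k^t\,|\,*)$ appended, whose determinant is $\pm\Delta_C$. So the minor equals $\pm\Delta_C/\det R$.
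\end{proof}

\section{Linear quotients for a pair of matroids}\label{lq}

In this section $M$ and $M'$ are arbitrary loopless matroids on $E$ of ranks $m\leq n$, not necessarily representable. We refer to \cite{O} for basic matroid theory, and write $B-i+k$ for $(B\setminus\{i\})\cup\{k\}$. Fix $w\in\RR^E$ whose coordinates are linearly independent over $\QQ$, and put $w(B)=\sum_{k\in B}w_k$. For $C\subseteq E$ with $|C|=n-m$ set
$$\BB_C=\{B\subseteq E\setminus C: B\text{ is a basis of }M\text{ and }B\cup C\text{ is a basis of }M'\}.$$
We call $B$ \emph{leading} if, for some $C$, it is the member of $\BB_C$ of largest $w$-weight. We assume that leading sets exist. Our aim is the following statement.

\begin{theorem}\label{linquot}
The ideal $J(M,M',w)=(x^B:B\text{ is leading})$ has linear quotients, in an order for which each colon ideal is generated by at most $n-m$ variables.
\end{theorem}

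We will attach to each leading set $B$ a point $u^B\in\RR^E$, and order the generators by the sum of its coordinates.

Let $B$ be a basis of $M$. For $k\in E$ let $B(k)$ be the smallest subset of $B$ whose closure in $M$ contains $k$. It is non-empty, it equals $\{k\}$ for $k\in B$, and for $k\notin B$ it consists of the $i\in B$ such that $B-i+k$ is a basis. Define a continuous, order-preserving map
$$\ext_B:\RR^B\to\RR^E,\qquad \ext_B(t)_k=\min\{t_i:i\in B(k)\}.$$
For $u=\ext_B(t)$ and $s\in\RR$ we have
\begin{equation}\label{flats}
\{k\in E:u_k\geq s\}=\cl_M\{i\in B:t_i\geq s\}.
\end{equation}
No single exchange increases the $u$-weight of $B$, so $B$ is a basis of $M$ of maximal $u$-weight.

For $k\in E$ and $u\in\RR^E$ set
$$F_k(u)=\min\Big\{w_k,\ \max_{D}\ \min_{j\in D\setminus\{k\}}(u_j+w_k-w_j)\Big\},$$
where $D$ runs over the cocircuits of $M'$ containing $k$, and $\min\emptyset=+\infty$. Such cocircuits exist because $k$ is not a loop. The function $F_k$ is real-valued, continuous and order-preserving. With $\mathbf 1=(1,\dots,1)$, it satisfies
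\begin{equation}\label{shift}
F_k(u+\lambda\mathbf 1)\leq F_k(u)+\lambda\qquad\text{for }\lambda\geq 0 .
\end{equation}

\begin{definition}
The element $k$ is \emph{slack at} $u$ if $u_k<F_k(u)$. For a basis $B$ of $M$ we set
$$U_B=\{t\in\RR^B:\text{every }i\in B\text{ is slack at }\ext_B(t)\}.$$
\end{definition}

\begin{lemma}\label{slack}
Put $v=w-u$. Then $k$ is slack at $u$ if and only if $v_k>0$ and $k$ lies in every basis of $M'$ of maximal $v$-weight.
\end{lemma}

\begin{proof}
By definition, $k$ is slack if and only if $v_k>0$ and some cocircuit $D\ni k$ satisfies $v_j<v_k$ for all $j\in D\setminus\{k\}$. Suppose that $D$ exists, and let $T$ be a basis with $k\notin T$. A circuit and a cocircuit never meet in exactly one element, so the circuit in $T\cup\{k\}$ contains some $j\in D\setminus\{k\}$. Then $T-j+k$ is a heavier basis. Conversely, if $k$ lies in every basis of maximal weight, take for $D$ the fundamental cocircuit of $k$ with respect to one of them.
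\end{proof}

For a basis $B$ of $M$ and a basis $T\supseteq B$ of $M'$, let $U_{B,T}\subseteq\RR^B$ be the open polyhedron defined by
\begin{equation}\label{system}
t_i<w_i\qquad\text{and}\qquad t_i<t_h+w_i-w_j .
\end{equation}
Here $i$ runs over $B$, $j$ over the elements outside $T$ such that $T-i+j$ is a basis of $M'$, and $h$ over $B(j)$.

We need Frank's theorem \cite{F}: if $B$ has maximal $c$-weight among the common bases of two matroids, then $c=p+q$ for real weights $p,q$ such that $B$ is a basis of maximal $p$-weight of the first matroid and a basis of maximal $q$-weight of the second.

\begin{lemma}\label{certificate}
Let $B$ be a basis of $M$. Then $U_B=\bigcup_T U_{B,T}$, and $B$ is leading if and only if $U_B\neq\emptyset$.
\end{lemma}

\begin{proof}
For $t\in\RR^B$ put $u=\ext_B(t)$ and $v=w-u$. The system \eqref{system} says that each $i\in B$ has $v_i>0$ and is the unique heaviest element, for $v$, of its fundamental cocircuit with respect to $T$. Hence $U_{B,T}\subseteq U_B$.

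Conversely, let $t\in U_B$ and let $T$ be a basis of $M'$ of maximal $v$-weight. By Lemma~\ref{slack} we have $B\subseteq T$ and $t\in U_{B,T}$. Moreover, for $C=T\setminus B$ and $B'\in\BB_C$ we have $u(B')\leq u(B)$ and $v(B'\cup C)\leq v(B\cup C)$. Adding these gives $w(B')\leq w(B)$, so $B$ is leading.

Finally, let $B$ be the heaviest member of $\BB_C$ and put $T=B\cup C$. The set $\BB_C$ consists of the common bases of the deletion $M\setminus C$ and the contraction $M'/C$. As $B$ is the unique optimum, it stays optimal after we lower the weights of its elements by a small $\varepsilon>0$. Let $p+q$ be the splitting of the new weights given by Frank's theorem. For $i,j,h$ as in \eqref{system} we have $p_j\leq p_h$ and $q_j\leq q_i$. Therefore
$$w_j=p_j+q_j\leq p_h+q_i=p_h+w_i-\varepsilon-p_i .$$
So $(p_i-\lambda)_{i\in B}$ lies in $U_{B,T}$ for large $\lambda$.
\end{proof}

Let $B$ be leading. Since each $F_i\circ\ext_B$ is order-preserving, $U_B$ is closed under coordinatewise maxima, and it has the following property:
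\begin{itemize}
\item[$(*)$] If $t\in U_B$ and $t_i\leq s<F_i(\ext_B(t))$, then replacing $t_i$ by $s$ gives a point of $U_B$.
\end{itemize}
The set $U_B$ is non-empty and bounded above. Its coordinatewise supremum $t^B$ is therefore a limit of points of $U_B$. Set
$$u^B=\ext_B(t^B),\qquad \psi(B)=\sum_{k\in E}u^B_k,\qquad \Sigma(B)=\{k\in E:k\text{ is slack at }u^B\}.$$

\begin{lemma}\label{potential}
For every leading set $B$ one has $B\cap\Sigma(B)=\emptyset$ and $|\Sigma(B)|\leq n-m$. Distinct leading sets have distinct values of $\psi$.
\end{lemma}

\begin{proof}
By $(*)$ we have $t_i^B\geq F_i(\ext_B(t))$ for all $i\in B$ and $t\in U_B$. Letting $t$ tend to $t^B$ shows that $i\notin\Sigma(B)$. For $t\in U_B$ close to $t^B$, all elements of $B\cup\Sigma(B)$ are slack at $\ext_B(t)$. By Lemma~\ref{slack} they lie in one basis of $M'$, so $|\Sigma(B)|\leq n-m$.

Fix $i\in B$. By Lemma~\ref{certificate}, $t_i^B$ is the supremum of the $i$-th coordinate on some non-empty $U_{B,T}$. The closure of this polyhedron is defined by the weak form of \eqref{system}. It is bounded above and closed under maxima, so it has a greatest point $t$, and $t_i=t^B_i$.

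Draw an arrow $g\to h$ between elements of $B$ when one of the defining inequalities $t_g\leq t_h+w_g-w_j$ is an equality. From every element there is a path, possibly of length $0$, to some $h$ with $t_h=w_h$. Otherwise we could raise by a common small amount the coordinates of all elements having no such path, against the choice of $t$. Following a path from $i=i_0$ we get
$$t_i^B=(w_{i_0}-w_{j_1})+\dots+(w_{i_{s-1}}-w_{j_s})+w_{i_s},\qquad i_l\in B,\quad j_l\notin B.$$
Every coordinate of $u^B$ equals some $t^B_i$, and $u^B_i=t^B_i$ for $i\in B$. Hence $\psi(B)$ is an integer combination of the $w_k$ in which the coefficient of $w_k$ is positive exactly when $k\in B$. As the $w_k$ are independent over $\QQ$, the number $\psi(B)$ determines $B$.
\end{proof}

\begin{lemma}\label{compare}
If $B$ and $B'$ are leading and $\psi(B')>\psi(B)$, then $B'\cap\Sigma(B)\neq\emptyset$.
\end{lemma}

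\begin{proof}
Put $u=u^B$. Choose $t'\in U_{B'}$ so close to $t^{B'}$ that $u'=\ext_{B'}(t')$ has coordinate sum larger than $\psi(B)$. Then $\lambda=\max_j(u'_j-u_j)$ is positive. Let $j$ attain the maximum.

By \eqref{flats} the sets $\{k:u_k\geq s\}$ are flats of $M$. Since $j$ lies in the closure of $B'(j)$, some $k\in B'(j)$ has $u_k\leq u_j$. Also $u'_k\geq u'_j$ by the definition of $\ext_{B'}$. So $k$ attains the maximum too. As $k\in B'$ is slack at $u'$, monotonicity and \eqref{shift} give
$$u_k+\lambda=u'_k<F_k(u')\leq F_k(u+\lambda\mathbf 1)\leq F_k(u)+\lambda .$$
Thus $k\in\Sigma(B)$.
\end{proof}

\begin{lemma}\label{pivot}
If $B$ is leading and $k\in\Sigma(B)$, then there is $i\in B$ such that $B'=B-i+k$ is leading and $\psi(B')>\psi(B)$.
\end{lemma}

\begin{proof}
Put $\delta=(F_k(u^B)-u^B_k)/2>0$. Choose $t\in U_B$ so close to $t^B$ that $u=\ext_B(t)$ satisfies
$$u_k+\delta<F_k(u)\qquad\text{and}\qquad \sum_j u_j>\psi(B)-\delta .$$
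Choose $i\in B(k)$ with $u_i=u_k$. Since $k\notin B$, the set $B'=B-i+k$ is a basis of $M$.

For every $s$, the sets $\{h\in B:u_h\geq s\}$ and $\{h\in B':u_h\geq s\}$ have the same closure. Indeed, for $s>u_k$ they are equal. For $s\leq u_k$ the first contains $B(k)$, and the second is obtained from it by exchanging $i$ for $k$. By \eqref{flats} it follows that $\ext_{B'}(u|_{B'})=u$.

All elements of $B'$ are slack at $u$, so $u|_{B'}\in U_{B'}$, and $B'$ is leading by Lemma~\ref{certificate}. By $(*)$ we may add $\delta$ to the $k$-th coordinate and remain in $U_{B'}$. Therefore $\psi(B')\geq\sum_ju_j+\delta>\psi(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linquot}]
List the leading sets by decreasing $\psi$. By Lemma~\ref{potential} there are no ties. The colon ideal of $x^B$ is generated by the monomials $x^{B'\setminus B}$ with $\psi(B')>\psi(B)$. By Lemmas~\ref{potential} and \ref{compare}, each of them is divisible by some $x_k$ with $k\in\Sigma(B)$. By Lemma~\ref{pivot}, each such $x_k$ is one of them. So the colon ideal is $(x_k:k\in\Sigma(B))$, and $|\Sigma(B)|\leq n-m$.
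\end{proof}

\section{Resolutions and the largest non-vanishing minors}\label{res}

We return to the matrix $L$ of Section~\ref{ugb}. An ideal generated by monomials of one degree and having linear quotients has a linear resolution. Its projective dimension is the largest number of variables generating one of the colon ideals, see \cite[Prop.~8.2.1, Cor.~8.2.2]{HH}.

\begin{proof}[Proof of Theorem \ref{main}(b), (c), (d)]
Given a term order, choose $w\in\RR^E$ inducing the same strict order on the monomials of degree $m$. After a small perturbation, its coordinates are independent over $\QQ$. By \eqref{CB} the monomials of $\Delta_C$ are the $x^B$ with $B\in\BB_C$. So by (a) the initial ideal is $J=J(M,M',w)$, and Theorem~\ref{linquot} gives (b).

Being radical and having a linear resolution both pass from $J$ to $I_m(L)$. The Betti numbers of a linear resolution are determined by the Hilbert series. This proves (c).

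By Theorem~\ref{linquot} the common projective dimension is at most $n-m$. To prove equality we may use any term order. Since some $\BB_C$ is non-empty, there is a basis $T$ of $M'$ containing a basis of $M$. Choose positive weights, independent over $\QQ$, for which every $m$-subset of $T$ is heavier than every $m$-subset not contained in $T$. Then every basis $B\subseteq T$ of $M$ is leading, as one sees by taking $C=T\setminus B$. Let $B$ be the last of these bases in the order of Theorem~\ref{linquot}. For $k\in T\setminus B$ and $i\in B(k)$, the basis $B-i+k$ comes earlier. So the colon ideal of $x^B$ contains $n-m$ variables, which proves (d).
\end{proof}

\begin{corollary}\label{rankr}
Let $L\neq 0$ be a matrix with rank one coefficients, and let $r$ be its rank over the fraction field of $S$. Then every initial ideal of $I_r(L)$ is generated by squarefree monomials of degree $r$ and has linear quotients. In particular, $I_r(L)$ is radical and has a linear resolution.
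\end{corollary}

\begin{proof}
Write $L$ as in \eqref{normal}. By the Cauchy--Binet formula, $r$ is the largest size of a set that is independent in both $M$ and $M'$. By the matroid intersection theorem \cite{E}, there is a partition $E=E_1\sqcup E_2$ such that $p=\rank_M(E_1)$ and $q=\rank_{M'}(E_2)$ satisfy $p+q=r$. After row and column operations, the $a_k$ with $k\in E_1$ are supported on the first $p$ coordinates, and the $b_k$ with $k\in E_2$ on the first $q$. Then
$$L=\begin{pmatrix}L_0&L_1\\L_2&0\end{pmatrix},$$
where $L_0$ is $p\times q$ and, for $i=1,2$, the block $L_i$ involves only variables indexed by $E_i$. A non-zero $r$-minor must use the first $p$ rows and the first $q$ columns. Hence $I_r(L)=I_p(L_1)I_q(L_2)$, with the convention $I_0=S$.

Theorem~\ref{main} applies to each proper factor, after transposing $L_2$. As the variables are disjoint, the product is a tensor product over $K$, so its initial ideal is the product of the two initial ideals. Ordering the products of generators lexicographically gives linear quotients.
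\end{proof}

The next consequence does not refer to coordinates. Let $\overline K$ be the algebraic closure of $K$.

\begin{corollary}
Let $L=\sum x_kA_k$ be a matrix of linear forms of rank $r>0$. If the $\overline K$-span of the $A_k$ is spanned by matrices of rank one, then $I_r(L)$ is radical and has a linear resolution.
\end{corollary}

\begin{proof}
Over $\overline K$, a linear change of coordinates gives $L$ rank one coefficients. Both properties descend to $K$.
\end{proof}

\begin{remark}
With $L=P\diag(x)Q$ as in Section~\ref{ugb}, let $A_0$ be any scalar $m\times n$ matrix. Then $I_m(A_0+L)$ is the ideal of maximal minors of
$$\begin{pmatrix}A_0&P\diag(x)\\Q&-1_N\end{pmatrix}.$$
By Lemma~\ref{dehom} all its initial ideals are squarefree, so this inhomogeneous ideal is radical as well.
\end{remark}

\section{Matrices with linearly independent entries}\label{indep}

In this section the entries of the $m\times n$ matrix $L=\sum x_kA_k$ are linearly independent over $K$. Equivalently, the $A_k$ span $K^{m\times n}$. Then $I_m(L)$ is the generic determinantal ideal written in other coordinates, and it has codimension $n-m+1$. We first show that in this class the hypothesis of Theorem~\ref{main} cannot be weakened.

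\begin{theorem}\label{converse}
Let $L$ have linearly independent entries, with $2\leq m<n$. The following are equivalent:
\begin{itemize}
\item[(1)] $\rank A_k\leq 1$ for every $k$.
\item[(2)] $I_m(L)$ has a universal Gr\"obner basis of forms of degree $m$.
\item[(3)] Every initial ideal of $I_m(L)$ has a linear resolution.
\item[(4)] Every initial ideal of $I_m(L)$ is radical.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, (1) implies the other conditions, and clearly (3) implies (2). Suppose that $\rho=\rank A_1\geq 2$. We show that (4) and (2) fail.

After row and column operations, $A_1$ has ones in the first $\rho$ diagonal positions and zeros elsewhere. Let $Y$ have ones in the other $m-\rho$ diagonal positions and zeros elsewhere, and pick $c\in K^N$ with $L(c)=Y$. The minor of $L$ on the first $m$ columns takes the value $s^\rho$ at $c+se_1$, where $s$ is an indeterminate. So for a lexicographic order with $x_1$ largest, its initial monomial is divisible by $x_1^2$. Having degree $m$, this monomial is a minimal generator of the initial ideal. Hence (4) fails.

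Now let $S'=K[x_2,\dots,x_N]$ and $I'=I_m(L)\cap S'$. Since $\dim S'/I'\leq\dim S/I_m(L)$, the codimension of $I'$ in $S'$ is at least $n-m$. If (2) holds, an elimination order shows that $I'$ is generated in degree $m$.

A form $f\in I'$ of degree $m$ is the value, on the rows of $L$, of an alternating $m$-linear form $\omega$ on $K^n$. As $f$ does not involve $x_1$ and $L$ takes every value, $\omega(Y+sA_1)$ is independent of $s$ for every $Y\in K^{m\times n}$. Take for $Y$ any matrix whose $i$-th row is zero, and consider the coefficient of $s$. It shows that $\omega$ vanishes whenever one argument is the $i$-th row of $A_1$. So $\omega$ factors through the quotient of $K^n$ by the row space of $A_1$.

It follows that $f\in I_m(LV)$, where $V$ is an $n\times(n-\rho)$ scalar matrix of full rank with $A_1V=0$. The entries of $LV$ lie in $S'$. Hence $I'\subseteq I_m(LV)$ has codimension at most $\max\{0,n-\rho-m+1\}<n-m$, a contradiction.
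\end{proof}

We now turn to the question raised in \cite[Remark 1.3]{CDG1}.

\begin{theorem}\label{nogb}
Let $K$ be infinite. Suppose that $3\leq m<n$, or that $m=2$ and $n\geq 10$. Then there is an $m\times n$ matrix $L$ of linearly independent linear forms in $mn$ variables such that every initial ideal of $I_m(L)$ has a minimal generator of degree greater than $m$.
\end{theorem}

\begin{lemma}\label{retract}
Let $L=(L'\,|\,L'')$, where $L'$ and $L''$ involve disjoint sets of variables. If $\ini_\prec(I_m(L))$ is generated in degree $m$, then so is $\ini_\prec(I_m(L'))$.
\end{lemma}

\begin{proof}
Let $S'$ be the polynomial ring in the variables of $L'$. Give these variables degree $0$ and the others degree $1$. Then $I_m(L)$ is homogeneous, and its part of degree $0$ is the ideal $I_m(L')$ of $S'$. Hence $\ini_\prec(I_m(L'))=\ini_\prec(I_m(L))\cap S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogb}]
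By Lemma~\ref{retract} we may add columns of new variables. So it suffices to treat $n=m+1$ for $m\geq 3$, and $n=10$ for $m=2$.

\emph{The case $m\geq 3$.} For distinct variables $x,y,z$ consider the $m+1$ monomials
$$W(x,y,z)=\{x^iy^{m-i}:1\leq i\leq m-1\}\cup\{x^{m-1}z,\ x^{m-2}yz\}.$$
Let $N=m(m+1)$ and $A_k=Y_kZ_k$, where $Y_k$ is $m\times(m-1)$ and $Z_k$ is $(m-1)\times(m+1)$. This parametrizes by an affine space all $N$-tuples of matrices of rank less than $m$. We impose the following open conditions:
\begin{itemize}
\item[(i)] The $A_k$ are linearly independent.
\item[(ii)] For each ordered triple $x,y,z$ of distinct variables, the coefficients of the monomials of $W(x,y,z)$ in the $m+1$ maximal minors of $L$ form an invertible matrix.
\end{itemize}
The matrix units satisfy (i). For a fixed triple, (ii) is satisfied by the bidiagonal $m\times(m+1)$ matrix with diagonal $(x,\dots,x,z,y)$ and superdiagonal $(y,\dots,y,x)$. Indeed, its maximal minors are exactly the elements of $W(x,y,z)$. None of them is a pure power, so its coefficient matrices have rank less than $m$. As $K$ is infinite, these finitely many non-empty open conditions can be met simultaneously.

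Take any term order, and let $x\succ y\succ z$ be its three largest variables. Let $f\in I_m(L)$ be a non-zero form of degree $m$. By (ii) it involves a monomial of $W(x,y,z)$, so $\ini(f)\succ y^{m-1}z$. The only monomial of degree $m$ that exceeds $y^{m-1}z$ and is not divisible by $x$ is $y^m$. It does not occur in $f$, because the coefficient matrix of $y$ has rank less than $m$. Thus $x$ divides all monomials of degree $m$ in the initial ideal. That ideal has codimension $2$, so it is not generated in degree $m$.

\emph{The case $m=2$.} Choose $\alpha_1,\dots,\alpha_4\in K^2$ pairwise independent, and likewise $\beta_1,\dots,\beta_4$, so that the four functionals $A\mapsto\alpha_l^tA\beta_l$ on $K^{2\times 2}$ are independent. A general choice will do. Let $A_1,\dots,A_4$ be the dual basis. A matrix of rank one is killed by at most two of the functionals, so every $A_i$ is invertible. Let $L$ consist of five copies of $\Lambda(x)=\sum x_iA_i$, placed side by side, in disjoint sets of variables.

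For any term order, there are two copies whose largest variables have the same index. After renumbering, these copies are $\Lambda(x)$ and $\Lambda(y)$, with largest variables $x_1$ and $y_1$. The ideal $I=I_2(\Lambda(x)\,|\,\Lambda(y))$ has codimension $3$. By Lemma~\ref{retract} it is enough to show that all quadratic monomials of $\ini(I)$ lie in $(x_1,y_1)$.

The ideal $I$ is bigraded. It is generated by $\det\Lambda(x)$, $\det\Lambda(y)$ and the entries of $\adj(\Lambda(x))\Lambda(y)$. The two determinants have initial monomials $x_1^2$ and $y_1^2$. Put $C_i=A_1^{-1}A_i$, so that $\adj(A_i)A_j=\det(A_1)\adj(C_i)C_j$. An element of $I$ of bidegree $(1,1)$ then has the form
$$f=\sum_{i,j}\varphi(\adj(C_i)C_j)\,x_iy_j$$
for a linear functional $\varphi$.

Let $i,j\neq 1$. We claim that $1,C_i,C_j$ span a subalgebra of $K^{2\times 2}$. For $i=j$ this follows from the Cayley--Hamilton theorem. For $i\neq j$, let $l$ be the remaining index. The span is the hyperplane $\{C:\alpha_l^tA_1C\beta_l=0\}$. Since $\alpha_l^tA_1\beta_l=0$, this is the algebra of matrices preserving the line $K\beta_l$.

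As $\adj(C_i)=\operatorname{tr}(C_i)1-C_i$, it follows that $\adj(C_i)C_j$ is a linear combination of $1$, $\adj(C_i)$ and $C_j$. So if $x_iy_j$ occurs in $f$, then so does one of the larger monomials $x_1y_1$, $x_iy_1$, $x_1y_j$. Hence $\ini(f)\in(x_1,y_1)$.
\end{proof}

\begin{remark}
The table in \cite[Remark 1.3]{CDG1} has two undecided entries. They ask whether a matrix with independent entries always admits a Gr\"obner basis of degree $m$ in the given coordinates, and whether it admits one whose initial ideal has a linear resolution. By Theorem~\ref{nogb} both entries are ``no''. We have not decided whether counterexamples exist in the sizes $2\times n$ with $3\leq n\leq 9$.
\end{remark}

\end{document}
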